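\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Non-rectangular constrained Willmore minimizers]{Non-rectangular constrained Willmore minimizers by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller and Ndiaye proved that certain $(1,2)$-equivariant tori minimize the Willmore energy in the conformal classes $(a,b)$, for $b\neq1$ close to $1$ and $a\geq 0$ small, and that the minimal energy is concave and real analytic in $a$. We give an elementary proof. The tori are written down by quadratures and compared with an arbitrary competitor through an exact identity for the difference of the energies. No existence or regularity theory for minimizers, bifurcation theory or spectral curves are needed. The argument also shows that the minimizers are unique.
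\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

The Willmore energy of a closed immersed surface $f$ in the unit sphere $S^3\subset\C^2$, with mean curvature $H$, is the M\"obius invariant quantity
\[
\W(f)=\int (1+H^2)\,dA .
\]
Among tori its minimum is $2\pi^2$, attained by the Clifford torus, as Marques and Neves \cite{MN} proved; see \cite{NW} for higher codimension. The constrained problem asks for the minimum in each conformal class. Put $T=\R^2/2\pi\Z^2$. A \emph{torus of class $(a,b)$} is a smooth immersion $f\colon T\to S^3$ which is conformal for the flat metric
\[
h_\tau=|dx+\tau\,dy|^2,\qquad \tau=a+ib,\quad b>0 .
\]
We write $\omega(a,b)$ for the infimum of $\W$ over these immersions. Kuwert and Sch\"atzle \cite{KS} showed that it is attained if it is less than $8\pi$.

Few minimizers are known explicitly; the conjectural picture is described in \cite{HP}. Li and Yau \cite{LY} treated the square class, see also \cite{MR}. Ndiaye and Sch\"atzle \cite{NS} proved that for $b$ close to $1$ the minimizer of class $(0,b)$ is the homogeneous torus
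\[
f^b(x,y)=(re^{ix},se^{iy}),\qquad r^2+s^2=1,\quad b=s/r,
\]
whose stability was studied by Kuwert and Lorenz \cite{KL}. Building on Heller's work \cite{He1,He2}, Heller and Ndiaye \cite{HN2} deformed $f^b$ into constrained Willmore tori $f_{(a,b)}$ of class $(a,b)$. These are \emph{$(1,2)$-equivariant}: they are invariant under a circle of isometries conjugate to $\diag(e^{it},e^{2it})$. They have \emph{intrinsic period $1$}: the profile curve closes after one period of the curvature. Our aim is a simpler proof of the main theorem of \cite{HN1}, in the following form.

\begin{The}[Main Theorem]\label{main}
For every $b\neq1$ sufficiently close to $1$ there is $a^b>0$ with the following properties.
\begin{enumerate}[(1)]
\item For $a\in[0,a^b)$ the $(1,2)$-equivariant torus $f_{(a,b)}$ of intrinsic period $1$ minimizes $\W$ in the class $(a,b)$. It is the only minimizer, up to M\"obius transformations of $S^3$ and translations of $T$.
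\item The function $\omega(\cdot,b)$ is strictly concave and real analytic on $[0,a^b)$.
\end{enumerate}
\end{The}

The proof in \cite{HN1} starts from abstract minimizers of a relaxed problem. It needs their existence and regularity \cite{KS,Sch}, their smooth convergence \cite{NS}, control of their Lagrange multipliers for almost every $a$, and a classification of critical points by bifurcation theory. The existence of the $f_{(a,b)}$ and the monotonicity of their multipliers, which gives concavity, come from \cite{HN2}.

Here no abstract minimizer appears, and the Euler--Lagrange equation is used only for the explicit tori. Apart from classical surface theory, we use the $L^p$ estimate for the Laplacian of a flat torus, the Sobolev and Rellich embeddings, and Hersch's balancing lemma. The rectangular case $a=0$ is proved along the way. The description of $f_{(a,b)}$ in \cite{HN1,HN2} enters only in the last step, where we check that our minimizers are the same surfaces.

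Several ideas have earlier sources. The role of the Fourier modes $(2,1)$ and $(1,2)$, and the fact that only one of them matters for $b\neq1$, were found in \cite{HN1}. The tori of Section \ref{tori} belong to the class studied in \cite{He1,He2}. The divergence form of the Willmore equation goes back to Rivi\`ere \cite{Ri}, and the balancing argument to \cite{LY}. The closest method is that of Heller and Heller \cite[Section 7]{HH} for constant mean curvature surfaces of high genus. They too centre and align a competitor, normalize its difference from the model surface, and subtract the two conformality equations. In our setting the limiting quadratic form has a kernel beyond the M\"obius directions, and this is dealt with in Proposition \ref{local}.

Section \ref{strategy} contains the comparison identity and a compactness lemma. In Section \ref{stability} we diagonalize the resulting quadratic form. Section \ref{tori} constructs the tori and expands their energy. Section \ref{global} proves Theorem \ref{main}.

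\section{Strategy and the comparison identity}\label{strategy}

Let $g$ be one of the explicit tori, and let $f$ be a torus of the same class with $\W(f)\leq\W(g)$. Balancing brings $f$ close to $g$, but only in the norm
\[
\|v\|^2=\int_T\big(|v|^2+|v_x|^2+|v_y|^2\big)\,dx\,dy .
\]
We show in this section that such closeness is enough to linearize the problem.

For an immersion $g\colon T\to S^3\subset\R^4$ with unit normal $\nu$, define $A$ by $d\nu=-dg\circ A$, and put $H=\frac12\tr A$ and $A^\circ=A-HI$. The mean curvature vector in $\R^4$ is $\vec H_g=\frac12\Delta g=H\nu-g$, so that $\W(g)=\int|\vec H_g|^2dA_g$. The torus $g$ is \emph{constrained Willmore with multiplier $q$} if
\begin{equation}\label{EL}
\Delta H+|A^\circ|^2H=\tr(\hat qA).
\end{equation}
Here $q$ is a trace-free, divergence-free symmetric $2$-tensor, and $\hat q$ is the corresponding endomorphism for the induced metric. In flat conformal coordinates, $q$ is just a constant trace-free symmetric matrix.

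The left side of \eqref{EL} is the gradient of $\W$. A variation $\varphi\nu+dg(U)$ changes the metric by $-2\varphi A$ plus a Lie derivative, and the latter is $L^2$-orthogonal to $q$. Hence, if a variation of $g$ is conformal for a family of metrics $h$, then
\begin{equation}\label{first}
\delta\W=-\tfrac12\int_T\la q,\delta h\ra_h\,dA_h .
\end{equation}

\begin{Lem}[Main observation]\label{identity}
Let $g$ be constrained Willmore with multiplier $q$, and put $S=\frac12(I+HA+HA^\circ-\hat q)$. For every torus $f=g+v$ of the same class,
\begin{equation}\label{id}
\W(f)-\W(g)=\int_T|\vec H_f-\vec H_g|^2\,dA_f-\int_T\la dv\circ S,dv\ra\,dA_g .
\end{equation}
\end{Lem}

\begin{proof}
We work in the metric induced by $g$. For a field $B$ of symmetric endomorphisms,
\[
\Div(\nu\,dH+dg\circ B)=dg(\Div B-A\nabla H)+(\Delta H+\tr AB)\,\nu-(\tr B)\,g .
\]
Take $B=HA^\circ-\hat q$. The right side vanishes, by \eqref{EL} and the Codazzi equation $\Div A^\circ=\nabla H$. Since $\nu\,dH+dg\circ B=d\vec H_g+2\,dg\circ S$, this says that $g$ is a critical point, among all maps $T\to\R^4$, of the quadratic polynomial
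\[
J(f)=-\int_T\big(\la df,d\vec H_g\ra+\la df\circ S,df\ra\big)\,dA_g .
\]
Therefore $J(g+v)=J(g)-\int\la dv\circ S,dv\ra\,dA_g$.

If $f$ is conformal, with $dA_f=\lambda\,dA_g$, then $\Delta f=2\lambda\vec H_f$ and $\la df\circ S,df\ra=\lambda\tr S=\lambda|\vec H_g|^2$. Thus
\[
J(f)=\int_T\big(2\la\vec H_f,\vec H_g\ra-|\vec H_g|^2\big)\,dA_f=\W(f)-\int_T|\vec H_f-\vec H_g|^2\,dA_f .
\]
In particular $J(g)=\W(g)$, and \eqref{id} follows.
\end{proof}

Along $f^b$ we use the orthonormal fields $\partial_1=\partial_x/r$, $\partial_2=\partial_y/s$ and the frame
\[
n_1=(e^{ix},0),\quad n_2=(0,e^{iy}),\quad e_1=in_1=\partial_1f^b,\quad e_2=in_2=\partial_2f^b .
\]
Then $\nu=sn_1-rn_2$, $A=\diag(-s/r,r/s)$ and $\vec H_{f^b}=-\frac12(n_1/r+n_2/s)$. Equation \eqref{EL} says that $\hat q-HA^\circ$ is off-diagonal. So the multipliers of $f^b$ form a line, which we parametrize by $\gamma\in\R$ in such a way that
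\[
S_{11}=\frac1{4r^2},\qquad S_{22}=\frac1{4s^2},\qquad S_{12}=\frac{\gamma}{8r^3s^3}.
\]
Let $V$ be the space of infinitesimal conformal deformations of $f^b$, that is, of all $v\in W^{2,2}(T,\R^4)$ with
\begin{equation}\label{V}
\la v,f^b\ra=0,\qquad \la\partial_1v,e_1\ra=\la\partial_2v,e_2\ra,\qquad \la\partial_1v,e_2\ra=-\la\partial_2v,e_1\ra .
\end{equation}
On $V$, the linearization of $\vec H$ and the quadratic part of \eqref{id} are
\[
Z(v)=\tfrac12\Delta v-\la df^b,dv\ra\vec H_{f^b},\qquad
Q_\gamma(v)=\int_T\big(|Z(v)|^2-\la dv\circ S,dv\ra\big)\,dA_{f^b}.
\]

\begin{Lem}\label{compact}
Let $g_j$ be constrained Willmore tori of class $\tau_j\to ib$ which converge smoothly to $f^b$, and whose multipliers converge to the one with parameter $\gamma$. Let $f_j$ be tori of class $\tau_j$ with
\[
\W(f_j)\leq\W(g_j),\qquad 0<\eps_j:=\|f_j-g_j\|\to0 .
\]
Then a subsequence of $v_j=(f_j-g_j)/\eps_j$ converges strongly in $W^{1,2}$ to some $v\in V$ with $\|v\|=1$ and $Q_\gamma(v)\leq0$.
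\end{Lem}

\begin{proof}
We use the flat metrics $r^2h_{\tau_j}$, which converge to the metric of $f^b$. Put
\[
\lambda_j=\tfrac12|df_j|^2,\qquad Z_j=\eps_j^{-1}\sqrt{\lambda_j}\,(\vec H_{f_j}-\vec H_{g_j}).
\]
Lemma \ref{identity} gives
\begin{equation}\label{Zj}
\int_T|Z_j|^2\leq\int_T\la dv_j\circ S_j,dv_j\ra\leq K,
\end{equation}
where $K$ denotes constants independent of $j$. Subtracting the equations $\Delta f=|df|^2\vec H_f$ for $f_j$ and $g_j$, we get
\begin{equation}\label{Dv}
\Delta v_j=2\sqrt{\lambda_j}\,Z_j+\la df_j+dg_j,dv_j\ra\,\vec H_{g_j}.
\end{equation}
The Sobolev inequality, the $L^{4/3}$ estimate for $\Delta$, and H\"older's inequality yield
\[
\|dv_j\|_{L^4}\leq K\|\Delta v_j\|_{L^{4/3}}\leq K\big(1+\|df_j\|_{L^4}\big)\leq K\big(1+\eps_j\|dv_j\|_{L^4}\big).
\]
For large $j$ the last term can be absorbed. So $v_j$ is bounded in $W^{2,4/3}$, which embeds compactly in $W^{1,2}$.

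Along a subsequence, $v_j\to v$ in $W^{1,2}$ and $Z_j\rightharpoonup Z_\infty$ in $L^2$. Since $\sqrt{\lambda_j}\to1$ in $L^2$, we can pass to the limit in \eqref{Dv} in the sense of distributions. This shows that $v\in W^{2,2}$ and $Z_\infty=Z(v)$. The equations which say that a map is conformal and takes values in $S^3$ are quadratic. Subtracting them for $f_j$ and $g_j$ and dividing by $\eps_j$ gives \eqref{V} in the limit. Finally, \eqref{Zj} and weak lower semicontinuity give $Q_\gamma(v)\leq0$.
\end{proof}

\section{Stability properties of the homogeneous tori}\label{stability}

The corresponding second variation is computed in \cite{KL} for $\gamma=0$ and in \cite{HN1} for $b=1$. We shall see that the general expression factors.

For $v=\varphi\nu+\psi_1e_1+\psi_2e_2$ the conditions \eqref{V} read
\[
\partial_2\psi_2-\partial_1\psi_1=\frac{\varphi}{rs},\qquad \partial_1\psi_2+\partial_2\psi_1=0 .
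\]
Fourier expansion splits $V$ into planes $V_{kl}=V_{-k,-l}$. The plane $V_{00}$ is spanned by $e_1$ and $e_2$. For $(k,l)\neq(0,0)$ put
\[
N=k^2s^2+l^2r^2,\qquad M=k^2s^4+l^2r^4 .
\]
Then $V_{kl}$ consists of the multiples of the fields
\begin{equation}\label{mode}
v=N\cos\theta\,\nu+\sin\theta\,(lr\,e_2-ks\,e_1),\qquad \theta=kx+ly+\theta_0 .
\end{equation}
Besides $Q_\gamma$ we need the form
\[
P(v,\tilde v)=\int_T\la v_x,\tilde v_y\ra\,dx\,dy ,
\]
which is symmetric by integration by parts. In the moving frame, $Q_\gamma$, $P$ and $\|\cdot\|^2$ have constant coefficients. So different planes $V_{kl}$ are orthogonal for all three.

\begin{Lem}\label{symbol}
The field \eqref{mode} satisfies
\[
P(v,v)=2\pi^2kl\,N(N-1),\qquad Q_\gamma(v)=\frac{\pi^2}{2r^3s^3}\,N(N-1)\,(N^2-M-\gamma kl).
\]
\end{Lem}

\begin{proof}
Put $\sigma=rs(l^2-k^2)$, $\kappa=r^2-s^2$ and $\varrho=r^2s^2$. Differentiation gives
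\begin{align*}
\partial_1v&=\cos\theta\,(\sigma e_1+kl\,e_2)+k\sin\theta\,\big(Nn_2-\tfrac sr(N-1)n_1\big),\\
\partial_2v&=\cos\theta\,(\sigma e_2-kl\,e_1)-l\sin\theta\,\big(Nn_1-\tfrac rs(N-1)n_2\big),\\
2\varrho Z(v)&=\sin\theta\,\big(ks(\kappa N+s^2)e_1+lr(\kappa N-r^2)e_2\big)\\
&\quad-N\cos\theta\,\big(s(N-s^2)n_1-r(N-r^2)n_2\big).
\end{align*}
From $r^2+s^2=1$ we have
\begin{align*}
\kappa^2&=1-4\varrho,& \kappa(k^2s^4-l^2r^4)&=2\varrho N-M,\\
k^2s^6+l^2r^6&=M-\varrho N,& \varrho(\sigma^2+k^2l^2)&=(1-\varrho)N^2-MN .
\end{align*}
Writing $[\,\cdot\,]$ for twice the mean value over $T$, we obtain
\begin{align*}
4\varrho^2\big[|Z(v)|^2\big]&=N^4-N^3+(1+\varrho)N^2-\varrho N-(2N-1)M,\\
\varrho\big[s^2|\partial_1v|^2+r^2|\partial_2v|^2\big]&=(1+\varrho)N^2-\varrho N+(N^2-3N+1)M,\\
rs\big[\la\partial_1v,\partial_2v\ra\big]&=kl\,N(N-1).
\end{align*}
The third line gives $P$. The first line, minus the second, minus $\gamma$ times the third, is $4\varrho^2Q_\gamma(v)/(2\pi^2rs)$.
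\end{proof}

The quantity $N^2-M$ equals $4s^2(s^2+2)$ for $(k,l)=(2,1)$, and $4r^2(r^2+2)$ for $(k,l)=(1,2)$. Thus $Q_\gamma$ vanishes on $V_{21}$ exactly when $\gamma$ equals
\[
\gamma^b:=2s^2(s^2+2).
\]

Let $\mathfrak m\subset V$ be the space of M\"obius fields along $f^b$. These are the fields $Bf^b+\zeta-\la\zeta,f^b\ra f^b$ with $B\in\mathfrak{so}(4)$ and $\zeta\in\R^4$. Separating the parts which are odd and even under $f^b\mapsto-f^b$, we see that such a field vanishes only if $B=0$ and $\zeta=0$. So $\dim\mathfrak m=10$. The normal component $\la Bf^b+\zeta,\nu\ra$ contains only frequencies with $|k|,|l|\leq1$. Counting dimensions,
\[
\mathfrak m=V_{00}\oplus V_{10}\oplus V_{01}\oplus V_{11}\oplus V_{1,-1}.
\]

\begin{Pro}\label{kernel}
Let $b\leq1$ be close to $1$, and let $v\in V$ be $W^{1,2}$-orthogonal to $\mathfrak m$, with $v\neq0$ and $Q_{\gamma^b}(v)\leq0$. Then $P(v,v)>0$. If $b<1$, then $v\in V_{21}$.
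\end{Pro}

\begin{proof}
Only modes with $n=k^2+l^2\geq4$ occur in $v$, and for these $N>1$. As $b\to1$,
\[
\frac{N^2-M-\gamma^bkl}{n^2}\longrightarrow\frac{n(n-1)-10kl}{4n^2}
\]
uniformly in $(k,l)$. The limit is at least $\frac1{16}$ unless $kl=2$: check $n=4,5$ directly, and use $2kl\leq n$ for $n\geq8$. So $Q_{\gamma^b}$ is positive on all these planes except $V_{21}$ and $V_{12}$. It vanishes on $V_{21}$, and on $V_{12}$ it has the sign of $r-s\geq0$. Hence $v\in V_{21}\oplus V_{12}$, where $P$ is positive definite, and $v\in V_{21}$ if $b<1$.
\end{proof}

The operators
\[
(R_tf)(x,y)=\diag(1,e^{-it})\,f(x,y+t)
\]
preserve $\|\cdot\|$, the energy and the conformal class. They fix every $f^b$ and rotate the plane $V_{21}$ by the angle $t$.

\begin{Def}\label{adm}
A sequence of constrained Willmore tori $g_j$ of class $(a_j,b_j)\to(0,b)$, with $a_j\geq0$, is \emph{admissible at $b$} if
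\begin{enumerate}[(a)]
\item $g_j=f^{b_j}+\sqrt{a_j}\,\xi_j$, where $\xi_j$ converges smoothly to some $\xi\in V_{21}\setminus\{0\}$;
\item the multipliers converge to the multiplier of $f^b$ with parameter $\gamma^b$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{automatic}
If all $a_j>0$ and the multipliers converge, then (a) implies (b).
\end{Lem}

\begin{proof}
The limit is a multiplier of $f^b$, with some parameter $\gamma$. Apply \eqref{id} to $g=g_j$ and $f=R_\pi g_j$, which have the same energy, and divide by $a_j$. Since $(R_\pi g_j-g_j)/\sqrt{a_j}\to-2\xi$ smoothly, we get $Q_\gamma(\xi)=0$. Thus $\gamma=\gamma^b$.
\end{proof}

\section{A construction of the equivariant tori}\label{tori}

\begin{The}\label{family}
For $(a,b)$ near $(0,1)$ with $a\geq0$ there are $(1,2)$-equivariant constrained Willmore tori $g_{a,b}$ of class $(a,b)$, with $g_{0,b}=f^b$ and of intrinsic period $1$ for $a>0$, such that:
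\begin{enumerate}[(1)]
\item every sequence $g_{a_j,b_j}$ with $(a_j,b_j)\to(0,b)$ is admissible at $b$;
\item $\Omega(a,b)=\W(g_{a,b})$ extends real analytically to a neighbourhood of $(0,1)$, and $\partial_a^2\Omega(0,1)=-\frac{78}5\pi^2$.
\end{enumerate}
\end{The}

\begin{proof}
We first solve \eqref{EL}, then close the surfaces, and finally expand the energy.

\subsection*{Step (1): a solution for each quadratic polynomial}
Let
\[
p(w)=(4w^2-1)(1-w^2),\qquad c(w)=c_0+c_1w+c_2w^2 .
\]
In this step a prime means $d/dw$ and a dot means $d/du$. Suppose that $w(u)\in(\frac12,1)$ satisfies $c(w)>0$ and
\begin{equation}\label{ode}
\dot w^2=p-c^2,\qquad \ddot w=\tfrac12p'-cc' .
\end{equation}
Define $\rho_1,\rho_2>0$ and $\phi_1,\phi_2$ by $\phi_1(0)=\phi_2(0)=0$ and
\[
\rho_1^2=\frac{4w^2-1}{3w^2},\quad \rho_2^2=\frac{1-w^2}{3w^2},\quad
\dot\phi_1=\frac{2c}{4w^2-1},\quad \dot\phi_2=\frac{c}{1-w^2}.
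\]
We claim that the $(1,2)$-equivariant surface
\begin{equation}\label{F}
F(u,t)=\big(\rho_1e^{i(\phi_1+t)},\ \rho_2e^{i(\phi_2-2t)}\big)\in S^3
\end{equation}
is conformal and solves \eqref{EL}.

Omitting the two phase factors, the vectors
\[
E_0=(\rho_2,-\rho_1),\qquad E_1=iw(2\rho_2,\rho_1),\qquad E_2=iw(\rho_1,-2\rho_2)
\]
form an orthonormal basis of $T_FS^3$. Using $3w^2\rho_1\rho_2=\sqrt p$, we find
\[
wF_u=\frac{\dot wE_0+cE_1}{\sqrt p},\qquad wF_t=E_2,\qquad \nu=\frac{\dot wE_1-cE_0}{\sqrt p}.
\]
So the induced metric is $w^{-2}(du^2+dt^2)$. The derivative $\partial_t$ acts as the skew map $D=\diag(i,-2i)$, and
\[
\la DE_0,E_1\ra=2w,\qquad\la DE_2,E_0\ra=\sqrt p/w,\qquad\la DE_1,E_2\ra=0 .
\]
In the frame $(w\partial_u,w\partial_t)$ this gives $A_{12}=2w^2$ and $A_{22}=-c$. The Gauss equation reads
\[
1+\det A=w\ddot w-\dot w^2=1-4w^4-c\,(wc'-c),
\]
so $A_{11}=wc'-c$ and $H=-c_0-\frac12c_1w$. Since $c_1c+c'H=\frac12(c_1^2-4c_0c_2)w$ and $c_1=c'-2c_2w$,
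\begin{align*}
\Delta H+|A^\circ|^2H&=w^2\Big(-\tfrac12c_1(5w-8w^3-cc')+\big(\tfrac12(c')^2+8w^2\big)H\Big)\\
&=w^3(q_1c'+4q_2w),
\end{align*}
where
\begin{equation}\label{q}
q_1=\tfrac14(c_1^2-4c_0c_2-10),\qquad q_2=\tfrac14(5c_2-8c_0).
\end{equation}
This is \eqref{EL} with $q=q_1(du^2-dt^2)+2q_2\,du\,dt$.

\subsection*{Step (2): periodic solutions and their periods}
Substitute $w=\sqrt{2/5}\,(1+z)$ and $C(z)=5c(w)$. With $p_1=3+16z+8z^2$ and $p_2=3-4z-2z^2$, the equations become
\[
10\dot z^2=p_1p_2-C^2,\qquad\dot\phi_1=2C/p_1,\qquad\dot\phi_2=C/p_2 .
\]
We prescribe the turning points $m\pm\sqrt\eta$ of $z$. For small $(m,\eta,\mu)$, we look for quadratic polynomials $C$ and $G$ with
\begin{equation}\label{CG}
p_1p_2-C^2=250\,\big(\eta-(z-m)^2\big)\,G,\qquad G(0)=1+\mu .
\end{equation}
For $(m,\eta,\mu)=0$ a solution, which will give the Clifford torus, is
\[
C_*=3+6z+28z^2,\qquad G_*=1+\tfrac85z+\tfrac{16}5z^2 .
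\]
The linearization of \eqref{CG} there implies
\begin{equation}\label{lin}
C_*\,\delta C\equiv-125\,\big((\delta\eta+2z\,\delta m)\,G_*-z^2\delta\mu\big)\pmod{z^3}.
\end{equation}
If $\delta m=\delta\eta=\delta\mu=0$, this forces $\delta C=0$, and then $\delta G=0$. As \eqref{CG} consists of six equations in six coefficients, the implicit function theorem gives $C$ and $G$ as analytic functions of $(m,\eta,\mu)$.

For $\eta\geq0$ we obtain a solution of \eqref{ode} by setting
\[
z=m+\sqrt\eta\cos\vartheta,\qquad u=\int_0^\vartheta\frac{d\vartheta}{5\sqrt{G(z)}} .
\]
When $\vartheta$ increases by $2\pi$, the functions $u,\phi_1,\phi_2$ increase by
\begin{equation}\label{periods}
(L,X,Y)=\int_0^{2\pi}\Big(1,\frac{2C}{p_1},\frac{C}{p_2}\Big)\frac{d\vartheta}{5\sqrt G}.
\end{equation}
These integrals are analytic and even in $\sqrt\eta$. So they extend analytically to a neighbourhood of $(m,\eta,\mu)=0$.

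Write $\doteq$ for equality up to terms of second order in $(m,\eta,\mu)$. In this sense the $\vartheta$-averages of $z$ and $z^2$ are $m$ and $\eta/2$, and those of higher powers are $0$. By \eqref{lin}, $C(0)\doteq3-\frac{125}3\eta$. Modulo $z^3$,
\[
G_*^{-1/2}\equiv1-\tfrac45z-\tfrac{16}{25}z^2,\quad
\frac{C_*}{p_1}\equiv1-\tfrac{10}3z+\tfrac{220}9z^2,\quad
\frac{C_*}{p_2}\equiv1+\tfrac{10}3z+\tfrac{130}9z^2 .
\]
Multiplying and averaging, we get, with $\ell=-\frac12\mu-\frac45m-\frac8{25}\eta$,
\begin{equation}\label{LXY}
\begin{split}
\tfrac5{2\pi}L&\doteq1+\ell,\\
\tfrac5{4\pi}X&\doteq1+\ell-\tfrac{10}3m-\tfrac13\eta,\\
\tfrac5{2\pi}Y&\doteq1+\ell+\tfrac{10}3m-8\eta .
\end{split}
\end{equation}
In particular $(m,\eta,\mu)\mapsto(L,X,Y)$ is a local analytic diffeomorphism.

\subsection*{Step (3): closing the surfaces}
For $\tau=a+ib$ near $i$, determine $(m,\eta,\mu)$ as analytic functions of $(a,b)$ by
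\begin{equation}\label{closing}
X-iL=\frac{2\pi\tau}{2\tau-1},\qquad 2X+Y=2\pi .
\end{equation}
They vanish at $\tau=i$. At that point, with subscripts denoting derivatives,
\begin{equation}\label{XL}
X_a=\tfrac{6\pi}{25},\quad L_a=\tfrac{8\pi}{25},\quad X_{aa}=\tfrac{88\pi}{125},\quad L_{aa}=-\tfrac{16\pi}{125},
\end{equation}
and so \eqref{LXY} gives
\begin{equation}\label{ma}
\eta_a=\tfrac3{10},\qquad m_a=\tfrac3{25},\qquad\mu_a=-\tfrac{248}{125}.
\end{equation}

Wherever $\eta\geq0$, substitute
\begin{equation}\label{ut}
u=\frac L{2\pi}(2x+y),\qquad t=x-\frac X{2\pi}(2x+y)
\end{equation}
in \eqref{F}. By \eqref{closing} the result is
\[
g_{a,b}(x,y)=\big(\rho_1e^{i(\phi_1-Xu/L)}e^{ix},\ \rho_2e^{i(\phi_2-Yu/L)}e^{iy}\big).
\]
The coefficients of $e^{ix}$ and $e^{iy}$ have period $L$ in $u$. So $g_{a,b}$ is defined on $T$, and it closes after one period of $w$. It has class $(a,b)$, because $t+iu=(x+\tau y)/(1-2\tau)$.

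If $\eta=0$, these coefficients are positive constants. The torus is then homogeneous, so $a=0$ and $g_{a,b}=f^b$. Since $\eta_a>0$, the zero set of $\eta$ near $(0,1)$ is a graph over the $b$-axis. It must therefore be $\{a=0\}$, and $\eta/a$ is analytic and positive. Thus $g_{a,b}$ is defined for all small $a\geq0$, and $g_{a,b}(x,y)$ is analytic in $(\sqrt a,b,x,y)$, including at $a=0$.

Let $\xi$ be its derivative with respect to $\sqrt a$ at $a=0$. It lies in $V$, since $h_\tau=h_{ib}+O(a)$. Its normal component is a non-zero multiple of $\cos(2x+y)$, since $\rho_1'>0>\rho_2'$ and $\vartheta=2x+y$ at $a=0$. Its tangential components are odd functions, since $g_{a,b}(-x,-y)=\overline{g_{a,b}(x,y)}$. Hence $\xi\in V_{21}\setminus\{0\}$. The multiplier \eqref{q} is continuous in $(a,b)$, so by Lemma \ref{automatic} it has parameter $\gamma^b$ at $(0,b)$. This proves (1).

\subsection*{Step (4): the energy}
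The energy $\Omega=2\pi\int_0^L(1+H^2)w^{-2}du$ is an integral of the same kind as \eqref{periods}. It is therefore analytic in $(a,b)$.

Apply \eqref{first} with $h=du^2+dt^2$. By \eqref{ut}, this metric has area $2\pi L$ and $\partial_ah=\frac2L(L_a\,du^2-X_a\,du\,dt)$. Thus
\begin{equation}\label{Oa}
\Omega_a=2\pi\,(q_2X_a-q_1L_a)
\end{equation}
for $a>0$, and by analyticity also at $a=0$. If $C=C_0+C_1z+C_2z^2$, then \eqref{q} becomes
\[
q_1=\tfrac1{40}(C_1^2-4C_0C_2)-\tfrac52,\qquad q_2=\tfrac58C_2-\tfrac25C(-1).
\]
At $(0,1)$, equations \eqref{lin} and \eqref{ma} give $C_*\,\partial_aC\equiv-\frac{75}2-90z-416z^2$ modulo $z^3$. Hence $\partial_aC=-\frac{25}2-5z-12z^2$, and
\[
q_1=-10,\qquad q_2=\tfrac{15}2,\qquad\partial_aq_1=\tfrac{371}{10},\qquad\partial_aq_2=\tfrac3{10}.
\]
With \eqref{XL} and \eqref{Oa} we conclude that $\Omega_a(0,1)=10\pi^2$ and
\[
\Omega_{aa}(0,1)=2\pi^2\Big(\tfrac3{10}\cdot\tfrac6{25}-\tfrac{371}{10}\cdot\tfrac8{25}+\tfrac{15}2\cdot\tfrac{88}{125}-10\cdot\tfrac{16}{125}\Big)=-\tfrac{78}5\pi^2 .\qedhere
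\]
\end{proof}

\begin{Rem}
Using \eqref{first} with $h=h_\tau$ instead gives
\[
\Omega_a(0,b)=\frac{\pi^2\gamma^b}{rs^3}=\pi^2\Big(6b+\frac4b\Big).
\]
At $b=1$ this recovers the value $10\pi^2$ from Section \ref{stability} alone. It agrees with the limit multiplier $\alpha^1$ of \cite{HN1}.
\end{Rem}

\section{From the global problem to the local one}\label{global}

For tori $f$ and $g$ put
\[
\dist(f,g)=\inf\|\Phi\circ f(\cdot+\zeta)-g\|,
\]
where $\Phi$ runs through all M\"obius transformations of $S^3$ and $\zeta$ through $T$. The infimum is attained if it is less than $\|dg\|_{L^2}$. Indeed, a divergent sequence of M\"obius transformations has a subsequence which converges to a constant away from one point. The maps $\Phi\circ f(\cdot+\zeta)$ then converge to a constant in $L^2$, and the lower limit of the norms is at least $\|dg\|_{L^2}$.

\begin{Lem}\label{balance}
If $f_j$ are tori of class $\tau_j\to i$ with $\limsup\W(f_j)\leq2\pi^2$, then $\dist(f_j,f^1)\to0$.
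\end{Lem}

\begin{proof}
Hersch's lemma \cite{Her,LY} states that a finite measure on a sphere which has no atoms can be given centre of mass $0$ by a M\"obius transformation. So we may assume $\int f_j\,dx\,dy=0$. By conformality,
\[
\int_T\big(|\partial_xf_j|^2+|\partial_yf_j|^2-|f_j|^2\big)\,dx\,dy=(2+o(1))\operatorname{Area}(f_j)-4\pi^2\leq o(1).
\]
Hence the part of $f_j$ with frequencies $k^2+l^2\geq2$ tends to $0$ in $W^{1,2}$. Every subsequence therefore has a further subsequence converging in $W^{1,2}$ to a map
\[
f=\zeta_1\cos x+\zeta_2\sin x+\zeta_3\cos y+\zeta_4\sin y
\]
with $|f|=1$ and $|f_x|=|f_y|$. These conditions force the $\zeta_i\in\R^4$ to be orthogonal and of length $1/\sqrt2$. So $f$ is congruent to $f^1$.
\end{proof}

\begin{Pro}\label{local}
Let $b\leq1$ be close to $1$, and let $g_j$ be admissible at $b$. Let $f_j$ be tori of the same classes $(a_j,b_j)$ with $\W(f_j)\leq\W(g_j)$ and $\eps_j:=\dist(f_j,g_j)\to0$.
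\begin{enumerate}[(1)]
\item There is a constant $K$ with $\eps_j\leq K\sqrt{a_j}$ for large $j$.
\item If $b<1$, then $\eps_j=0$ for large $j$.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $\delta_j=\sqrt{a_j}$ and consider any subsequence on which $\eps_j>0$. We may assume $\|f_j-g_j\|=\eps_j$. By Lemma \ref{compact}, along a further subsequence $v_j=(f_j-g_j)/\eps_j$ converges to a unit vector $v\in V$ with $Q_{\gamma^b}(v)\leq0$. As the distance is minimal, $v_j$ is orthogonal to the M\"obius fields along $f_j$. These converge in $W^{1,2}$ to those along $f^b$. So $v\perp\mathfrak m$, and Proposition \ref{kernel} applies.

A torus $f$ of class $(a_j,b_j)$ satisfies $\la f_x,f_y\ra=a_j|f_x|^2$. Integrate this for $f_j$ and for $g_j$, subtract, and divide by $\eps_j$. The result is
\[
P(v_j,f_j+g_j)=O(\delta_j^2).
\]
Now $f_j+g_j=2f^{b_j}+\eps_jv_j+2\delta_j\xi_j$, and $P(\cdot,f^{b_j})=0$ because $\partial_x\partial_yf^{b_j}=0$. Therefore
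\begin{equation}\label{key}
P(v,\ \eps_jv+2\delta_j\xi)=o(\eps_j+\delta_j).
\end{equation}
Since $P(v,v)>0$, it follows that $\delta_j>0$ and $\eps_j=O(\delta_j)$ for large $j$ in the further subsequence. The first subsequence was arbitrary, so (1) holds.

Now let $b<1$, so that $v\in V_{21}$. The function $t\mapsto\|f_j-R_tg_j\|=\|R_{-t}f_j-g_j\|$ has its minimum $\eps_j$ at $t=0$. Since $R_t$ fixes $f^{b_j}$, differentiation shows that $v_j$ is orthogonal to $\partial_tR_t\xi_j|_{t=0}$. In the limit, $v$ is orthogonal to $\partial_tR_t\xi|_{t=0}$. As $R_t$ rotates the plane $V_{21}$, this means that $v$ is a multiple of $\xi$.

Equation \eqref{key} then says that $\|\eps_jv+2\delta_j\xi\|=o(\eps_j+\delta_j)$. In particular $\delta_j=O(\eps_j)$. Since $R_\pi\xi=-\xi$,
\[
\|f_j-R_\pi g_j\|=\|\eps_jv_j+\delta_j(\xi_j-R_\pi\xi_j)\|=o(\eps_j).
\]
This contradicts the minimality of $\eps_j$. So no subsequence has $\eps_j>0$, which is (2).
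\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a torus $f$ of class $(a,b)$, $a\geq0$, a \emph{competitor} if $\W(f)\leq\W(g_{a,b})$.

\subsection*{Step (1): competitors are close}
There are a constant $K$ and an open neighbourhood $U$ of $(0,1)$ such that every competitor of class $(a,b)\in U$ satisfies
\begin{equation}\label{close}
\dist(f,g_{a,b})\leq K\sqrt a .
\end{equation}
Otherwise there are competitors $f_j$ of class $(a_j,b_j)\to(0,1)$ with $\dist(f_j,g_{a_j,b_j})>j\sqrt{a_j}$. These distances tend to $0$ by Lemma \ref{balance}. This contradicts Proposition \ref{local}(1) at $b=1$.

\subsection*{Step (2): the case $b<1$}
Fix $b<1$ close to $1$. For competitors $f_j$ of class $(a_j,b_j)\to(0,b)$, the distance to $g_{a_j,b_j}$ tends to $0$ by \eqref{close}. By Proposition \ref{local}(2) it is eventually $0$. So for all $(a,b')$ near $(0,b)$ with $a\geq0$, every competitor equals $g_{a,b'}$ up to a M\"obius transformation and a translation. In other words, $g_{a,b'}$ is the unique minimizer, and $\omega(a,b')=\Omega(a,b')$. By Theorem \ref{family}, $\Omega$ is analytic and $\Omega_{aa}<0$ near $(0,1)$.

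\subsection*{Step (3): the case $b>1$}
Interchange $x$ with $y$, and also the two factors of $\C^2$. This preserves $\W$, takes $f^b$ to $f^{1/b}$, and takes the class $\tau$ to $\tau/|\tau|^2$. Step (2), applied near $(0,1/b)$, thus gives a unique minimizer of class $(a,b)$ for small $a\geq0$. It is again $(1,2)$-equivariant of intrinsic period $1$, and
\[
\omega(a,b)=\tilde\Omega(a,b):=\Omega\Big(\frac a{a^2+b^2},\frac b{a^2+b^2}\Big).
\]
The function $\tilde\Omega$ is analytic near $(0,1)$. Since $\Omega(0,b)=\pi^2(b+1/b)$, we have $\Omega_b(0,1)=0$. Hence $\tilde\Omega_{aa}=\Omega_{aa}-2\Omega_b<0$ at $(0,1)$, and $\tilde\Omega_{aa}<0$ nearby.

\subsection*{Step (4): the minimizers are the tori $f_{(a,b)}$}
We use the following description of the family $f_{(a,b)}$, see \cite[Theorem 1.1]{HN2} and \cite[Sections 2 and 3]{HN1}. It consists of constrained Willmore tori of class $(a,b)$, with $f_{(0,b)}=f^b$. It is $C^2$ in $\sqrt a$ with values in $C^\infty$, and its multipliers converge as $a\to0$. The normal part of its derivative in $\sqrt a$ at $a=0$ is non-zero, of frequency $(2,1)$ if $b<1$ and $(1,2)$ if $b>1$.

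Let $b<1$. The derivative lies in $V$, hence in $V_{21}\oplus V_{00}$. We remove the $V_{00}$ component by composing with diagonal rotations through angles proportional to $\sqrt a$. By Lemma \ref{automatic}, every sequence $f_{(a_j,b)}$ with $a_j\searrow0$ is then admissible at $b$. Apply Proposition \ref{local}(2) with $g_j=f_{(a_j,b)}$ and with our minimizers as $f_j$. It shows that for small $a$ the two families agree up to M\"obius transformations and translations. For $b>1$ the same argument applies at $1/b$, after the interchange of Step (3).
\end{proof}

\end{document}
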